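\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Ho{\operatorname{H}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\bk{\odot_0}
\newcommand\lleq{\preccurlyeq}
\newcommand\ggeq{\succcurlyeq}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Averages of Schubert varieties\\ and the Belkale-Kumar product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a parabolic subgroup of a complex semisimple group $G$.
Ressayre showed that the Belkale-Kumar ring of $G/P$ is the graded ring
of a filtration of the de Rham cohomology defined by $G$-invariant
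distributions. His proof rests on Kostant's harmonic forms.

We give a short proof that uses instead the averages of the Schubert
varieties under a compact group. The argument determines, for every
homogeneous subbundle of the bundle of $m$-forms, which cohomology
classes are represented by its closed sections.
\end{abstract}

\section{Introduction}

Let $G$ be a connected complex semisimple group, and let
$T\subset B\subset P$ be a maximal torus, a Borel subgroup and a
parabolic subgroup. This note is about the relation between the
differential forms on $M=G/P$ and the Belkale-Kumar product on
$\Ho^*(M,\CC)$.

\bigskip\noindent{\bf The product.}
Write $o=P/P$, $V=T_oM$ and $n=\dim_\CC M$. The Schubert varieties
$X_w=\overline{Bw\cdot o}$ are indexed by the set $W^P$ of shortest
coset representatives in the Weyl group, and $\dim X_w=\ell(w)$. Their
classes $\sigma_w\in\Ho^{2(n-\ell(w))}(M,\CC)$ multiply by a rule
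\[
\sigma_u\cdot\sigma_v=\sum_{w\in W^P}c_{uv}^w\,\sigma_w .
\]
Let $L\supset T$ be the Levi subgroup of $P$ and $Z$ its connected
center. Decompose $V=\bigoplus_{\beta\in X(Z)}V_\beta$ into weight
spaces for $Z$. (The nonzero $V_\beta$ are the simple $L$-submodules of
$V$, by \cite{ABS}.) Put $T_w=T_o(w^{-1}X_w)$. The Belkale-Kumar product
$\sigma_u\bk\sigma_v$ is the sum of those terms $c_{uv}^w\sigma_w$ for
which
\begin{equation}\label{eq:BK}
\dim(T_u\cap V_\beta)+\dim(T_v\cap V_\beta)
=\dim V_\beta+\dim(T_w\cap V_\beta)\quad\text{for all }\beta.
\end{equation}
This is the definition adopted in \cite{Re}. Its equivalence with the
definitions of \cite{BK} is reproved in Section~\ref{sec:levi}.

\bigskip\noindent{\bf Ressayre's theorem.}
Suitable sums of the $V_\beta$ are $P$-stable and so define distributions
on $M$. From these, Ressayre builds a filtration
$F^{\lleq\gamma}\Ho^*(M,\CC)$, indexed by $\gamma\in X(Z)\times\ZZ$, whose
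definition makes no reference to Schubert varieties. We recall it in
Section~\ref{sec:filt}. For $w\in W^P$, set
\begin{equation}\label{eq:gamma}
\chi_w=\sum_\beta\dim(V/T_w)_\beta\;\beta
\qquad\text{and}\qquad
\gamma_w=(\chi_w,\ \ell(w)-n).
\end{equation}
Our purpose is a simple proof of the main theorem of \cite{Re}, in its
precise form \cite[\S5.2]{Re}.

\begin{theo}[Ressayre]\label{th:main}
The space $F^{\lleq\gamma}\Ho^*(M,\CC)$ has as a basis the $\sigma_w$
with $\gamma_w\lleq\gamma$. Sending $\sigma_w$ to its image
$\bar\sigma_w$ in $\Gr^{\gamma_w}\Ho^*(M,\CC)$ defines an isomorphism of
algebras
\[
(\Ho^*(M,\CC),\bk)\longrightarrow\Gr\Ho^*(M,\CC).
\]
\end{theo}

\bigskip\noindent{\bf The method.}
The difficulty is to represent $\sigma_w$ by a closed form lying in the
right step of the filtration. In \cite{Re}, this is done with Kostant's
harmonic forms \cite{Ko1,Ko2}. One needs Kostant's Laplacian, its
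quasi-inverse, the series that expresses the harmonic forms, the effect
of each operator on weights, and the theorem that identifies the
resulting classes.

Here we average over a maximal compact subgroup the current of
integration on $X_w$. The result is a smooth form, defined by one linear
equation in the exterior algebra at $o$. It is closed by Stokes' formula.
It lies in the right step because it inherits every $G$-invariant
pointwise linear condition satisfied by the conormal volume elements of
the Schubert cell. The filtration plays no special role in this, and we
prove the statement for any homogeneous subbundle
(Theorem~\ref{th:S}). The same forms then give the comparison with
condition~\eqref{eq:BK}. Thus the proof needs no Lie algebra cohomology,
no geometric invariant theory and no transversality theorem. The classical
facts it uses are listed in Section~\ref{sec:notation}.

\bigskip\noindent{\bf Earlier work.}
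The plan of showing that the Schubert basis is adapted to the filtration
is Ressayre's, and so is the upper bound by integration over Schubert
varieties \cite[\S5.3]{Re}. The extremal weight used in
Section~\ref{sec:upper} goes back to Kostant \cite{Ko1}. Averaging forms
over a compact group is the method of \'E.~Cartan and of
Chevalley-Eilenberg \cite{CE}, and averaging submanifolds is standard in
integral geometry; see \cite{Ho,BBLM}. Our contribution is the
observation that this averaging can replace Kostant's theory in
Theorem~\ref{th:main}.

Belkale-Kumar \cite[Theorem~43]{BK} and Evens-Graham \cite{EG} give
closely related descriptions of $\bk$ by Lie algebra cohomology, both
based on Kostant's work. For $\mathrm{GL}_n/B$, Spink-Tewari \cite{ST}
have recently expanded Kostant's forms as explicit sums of squares; our
forms are much less explicit. Pechenik-Searles \cite{PS} prove by an
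elementary tangent space argument that $\bk$ is well defined, but do not
consider differential forms.

\tableofcontents

\section{The filtration of the cohomology of $G/P$}

\subsection{Notation and classical facts}\label{sec:notation}

Let $B^-$ be the Borel subgroup opposite to $B$. For $w\in W^P$, consider
the cells $C_w=Bw\cdot o$ and $C^w=B^-w\cdot o$, with closures $X_w$ and
$X^w$. Besides de Rham's theorem and Poincar\'e duality, we use the
following facts.

\begin{enumerate}
\item[(F1)] Let $Y\subset M$ be a closed irreducible subvariety of
dimension $d$. It has finite volume, so a smooth $2d$-form $\eta$ on $M$
has an integral $\int_Y\eta$, computed on any smooth dense Zariski open
subset of $Y$. This integral vanishes if $\eta$ is exact, and equals
$\int_M[Y]\cdot[\eta]$ if $\eta$ is closed \cite[Chapter~0]{GH}.
\item[(F2)] The $\sigma_w$ form a basis of $\Ho^*(M,\CC)$. The
coefficient of $\sigma_w$ in a class of degree $2(n-\ell(w))$ is the
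integral of that class over $X^w$ (see for example \cite[\S2]{BK}).
\item[(F3)] A maximal compact subgroup $K$ of $G$ is connected, and
$G=KP$.
\end{enumerate}

The weights of $T$ in $V$ form a set $R$ of negative roots, each of
multiplicity one. Let $(z_\alpha)_{\alpha\in R}$ be the coordinates on
$V$ in a basis of eigenvectors, and put
\[
R(w)=\{\alpha\in R:\ w\alpha<0\}.
\]
The space $T^w=T_o(w^{-1}C^w)$ is the sum of the weight lines indexed by
$R(w)$, and $T_w$ is the sum of the other ones. In particular
$V=T_w\oplus T^w$.

Let $E=V\otimes_\RR\CC=V^{1,0}\oplus V^{0,1}$, and identify $V^{1,0}$
with $V$. The algebra $\Lambda=\bigwedge E^*$ of complex valued
alternating forms on the real vector space $V$ is the exterior algebra on
the $dz_\alpha$ and $d\bar z_\alpha$. The group $P$ acts on it. A
\emph{monomial} is a product of distinct generators, taken up to sign.
Set
\[
\nu_w=\bigwedge_{\alpha\in R(w)}dz_\alpha
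\qquad\text{and}\qquad
\theta_w=\nu_w\wedge\bar\nu_w .
\]
In its degree, $\theta_w$ is the only monomial with nonzero restriction
to $T^w$. The complementary monomial has the same property for $T_w$.
Hence, for $s\in\Lambda^{2(n-\ell(w))}$ and $a\in\Lambda^{2\ell(w)}$,
\begin{align}
s|_{T^w}\neq0&\iff\theta_w\text{ occurs in }s,\label{eq:res1}\\
a|_{T_w}=0&\iff\theta_w\wedge a=0.\label{eq:res2}
\end{align}

\subsection{Homogeneous bundles of forms}

\begin{defin}
Let $S$ be a $P$-stable complex subspace of $\Lambda^m$. We denote by
$\Omega(S)$ the space of smooth sections of $G\times_PS$, that is, of
$m$-forms $\omega$ on $M$ such that $(g^*\omega)_o\in S$ for all
$g\in G$. We denote by $\Ho(S)\subset\Ho^m(M,\CC)$ the space of classes
of closed forms in $\Omega(S)$.
\end{defin}

\begin{lemma}\label{lem:cell}
If all elements of $S$ restrict to zero on $T_w$, then all forms in
$\Omega(S)$ restrict to zero on $C_w$. The same holds for $T^w$ and
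$C^w$.
\end{lemma}

\begin{proof}
A point of $C_w$ can be written $g\cdot o$ with $g\in Bw$. This $g$ maps
$w^{-1}C_w$ onto $C_w$, hence $T_w$ onto $T_{g\cdot o}C_w$. For
$\omega\in\Omega(S)$, the form $(g^*\omega)_o$ vanishes on $T_w$, so
$\omega$ vanishes on $T_{g\cdot o}C_w$. For $C^w$, replace $B$ by $B^-$.
\end{proof}

\subsection{The filtration}\label{sec:filt}

The weights of $Z$ in the Lie algebra of the unipotent radical $U$ of $P$
are all positive on some one-parameter subgroup of $Z$. They therefore
generate a strictly convex cone in $X(Z)\otimes\QQ$. Write
$\beta\lleq\beta'$ when $\beta'-\beta$ lies in this cone. The group $L$
preserves each $V_\beta$, and
\begin{equation}\label{eq:U}
(x-1)V_\beta\subset\bigoplus_{\beta'\succ\beta}V_{\beta'}
\qquad\text{for }x\in U.
\end{equation}

Give $X(Z)\times\ZZ$ the product order. Assign the \emph{weight}
$(\beta,0)$ to the summand $V_\beta\subset V^{1,0}$ of $E$, and the
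weight $(0,-1)$ to the summand $V^{0,1}$. Let $F^{\ggeq\gamma}E$ be the
sum of the summands of weight $\ggeq\gamma$. It is $P$-stable by
\eqref{eq:U}, and the bundles $G\times_PF^{\ggeq\gamma}E$ are Ressayre's
distributions.

\begin{defin}
The space $F^{\lleq\gamma}\Lambda^m$ consists of the $a\in\Lambda^m$ such
that
\[
a(\xi_1,\dots,\xi_m)=0\quad\text{whenever }
\xi_j\in F^{\ggeq\delta_j}E\text{ and }
\delta_1+\dots+\delta_m\not\lleq\gamma .
\]
It is $P$-stable, and $\Omega(F^{\lleq\gamma}\Lambda^m)$ is the space of
forms that satisfy the same condition at every point with respect to the
distributions. Put
\[
F^{\lleq\gamma}\Ho^m(M,\CC)=\Ho(F^{\lleq\gamma}\Lambda^m),\qquad
\Gr^\gamma\Ho^m(M,\CC)=
\frac{F^{\lleq\gamma}\Ho^m(M,\CC)}
{\sum_{\delta\prec\gamma}F^{\lleq\delta}\Ho^m(M,\CC)} .
\]
\end{defin}

Assign the weight $(\alpha|_Z,0)$ to $dz_\alpha$ and the weight $(0,-1)$
to $d\bar z_\alpha$. The weight of a monomial is the sum of the weights
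of its factors. Thus $\nu_w$ has weight $(\chi_w,0)$ and $\theta_w$ has
weight $\gamma_w$.

\begin{lemma}\label{lem:mono}
The monomials of degree $m$ and weight $\lleq\gamma$ form a basis of
$F^{\lleq\gamma}\Lambda^m$.
\end{lemma}

\begin{proof}
Use the basis of $E$ dual to the generators of $\Lambda$. The coefficient
in $a$ of a monomial of weight $\delta$ is the value of $a$ on $m$ basis
vectors whose weights add up to $\delta$. If
$a\in F^{\lleq\gamma}\Lambda^m$, it vanishes unless $\delta\lleq\gamma$.

Conversely, suppose that a monomial of weight $\delta\lleq\gamma$ is
nonzero on vectors $\xi_j\in F^{\ggeq\delta_j}E$. By multilinearity, we
may take the $\xi_j$ to be basis vectors. They are then dual to the
factors of the monomial, so $\sum_j\delta_j\lleq\delta\lleq\gamma$.
\end{proof}

It follows that
$F^{\lleq\gamma}\Lambda\wedge F^{\lleq\delta}\Lambda\subset
F^{\lleq\gamma+\delta}\Lambda$. The same inclusion then holds in
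cohomology, and
$\Gr\Ho^*(M,\CC)=\bigoplus_{\gamma,m}\Gr^\gamma\Ho^m(M,\CC)$ is a graded
algebra.

\begin{remark}
The formula displayed at the beginning of \cite[\S4.4]{Re} takes
$F^{\ggeq(\beta,j)}E$ to be all of $E$ for $j<0$, whatever $\beta$ is.
It cannot be meant literally, since every $F^{\lleq\gamma}\Lambda^m$ with
$m>0$ would be zero. We have used the weights with which the computations
of that section are carried out. One may also let the integer count the
holomorphic degree, with weight $(\beta,-1)$ on $V_\beta$ and $0$ on
$V^{0,1}$; compare \cite[\S5.4.4]{Re}. The weight of $\theta_w$ is
unchanged, so by Theorem~\ref{th:S} below the filtration of the
cohomology is the same.
\end{remark}

\section{Homogeneous bundles and Schubert classes}

\subsection{The statement}

\begin{theo}\label{th:S}
For every $P$-stable subspace $S$ of $\Lambda^m$,
\[
\Ho(S)=\bigoplus_{w\in W^P,\ \theta_w\in S}\CC\,\sigma_w .
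\]
\end{theo}

The two inclusions are proved in the next two subsections.

\subsection{An upper bound for $\Ho(S)$}\label{sec:upper}

\begin{lemma}\label{lem:upper}
If $\sigma_w$ occurs in an element of $\Ho(S)$, then $\theta_w\in S$.
\end{lemma}

\begin{proof}
By (F2), some form in $\Omega(S)$ has a nonzero integral over $X^w$. By
Lemma~\ref{lem:cell} and \eqref{eq:res1}, $\theta_w$ occurs in some
$s\in S$.

Choose $t\in T$ such that $(w^{-1}\alpha)(t)=2$ for each simple root
$\alpha$. For $\alpha\in R$, the element $t$ multiplies both $dz_\alpha$
and $d\bar z_\alpha$ by the positive number $\alpha(t)^{-1}$. This number
is greater than $1$ if $\alpha\in R(w)$, and less than $1$ otherwise. So
the eigenvalue of $t$ on $\theta_w$ is strictly greater than on any other
monomial. The projection onto $\CC\theta_w$ along the other monomials is
therefore a polynomial in $t$, and preserves $S$. Applying it to $s$
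gives $\theta_w\in S$.
\end{proof}

\subsection{The average of a Schubert variety}

Fix $K$ as in (F3). Evaluation at $o$ identifies the $K$-invariant forms
on $M$ with the $(K\cap P)$-invariant elements of $\Lambda$. Since
$G=KP$, for any $P$-stable $S$ and any $K$-invariant form $\eta$ we have
\begin{equation}\label{eq:inv}
\eta\in\Omega(S)\iff\eta_o\in S .
\end{equation}
Let $\mu$ be the $K$-invariant volume form with $\int_M\mu=1$. Haar
measures have mass one. For $a\in\Lambda$, let $a^\natural$ be the
$K$-invariant form whose value at $o$ is $\int_{K\cap P}h\cdot a\,dh$.

Let $w\in W^P$ and $r=\ell(w)$. The wedge product
$\Lambda^{2(n-r)}\times\Lambda^{2r}\to\Lambda^{2n}=\CC\mu_o$ is a perfect
pairing. Hence there is a unique $s_w\in\Lambda^{2(n-r)}$ such that
\begin{equation}\label{eq:def}
s_w\wedge a=\Big(\int_{X_w}a^\natural\Big)\,\mu_o
\qquad\text{for all }a\in\Lambda^{2r}.
\end{equation}
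For $h\in K\cap P$ we have $(h\cdot a)^\natural=a^\natural$ and
$h\cdot\mu_o=\mu_o$, so $h\cdot s_w=s_w$ by uniqueness. Let $\omega_w$ be
the $K$-invariant form with value $s_w$ at $o$.

\begin{lemma}\label{lem:class}
The form $\omega_w$ is closed, and its class is $\sigma_w$.
\end{lemma}

\begin{proof}
Let $\eta$ be any smooth $2r$-form, and let $\eta^K=\int_Kk^*\eta\,dk$.
For $a=(\eta^K)_o$ we have $a^\natural=\eta^K$, so \eqref{eq:def} and
invariance give $\omega_w\wedge\eta^K=(\int_{X_w}\eta^K)\,\mu$. Moreover
$\int_M\omega_w\wedge k^*\eta=\int_Mk^*(\omega_w\wedge\eta)$ does not
depend on $k\in K$. Therefore
\[
\int_M\omega_w\wedge\eta=\int_M\omega_w\wedge\eta^K
=\int_{X_w}\eta^K=\int_K\Big(\int_{X_w}k^*\eta\Big)dk .
\]
If $\eta$ is closed, then $k^*\eta-\eta$ is exact because $K$ is
connected. By (F1), we obtain
\begin{equation}\label{eq:dual}
\int_M\omega_w\wedge\eta=\int_{X_w}\eta
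\qquad\text{for every closed }\eta .
\end{equation}
Taking $\eta=d\zeta$ and using Stokes' formula, we get
$\int_Md\omega_w\wedge\zeta=0$ for all $\zeta$. Hence $d\omega_w=0$. Now
\eqref{eq:dual} and Poincar\'e duality give $[\omega_w]=\sigma_w$.
\end{proof}

\begin{lemma}\label{lem:lower}
If a $P$-stable subspace $S\subset\Lambda^{2(n-r)}$ contains $\theta_w$,
then $\omega_w\in\Omega(S)$.
\end{lemma}

\begin{proof}
The space $S^\perp=\{a\in\Lambda^{2r}:S\wedge a=0\}$ is $P$-stable. By
\eqref{eq:res2}, its elements restrict to zero on $T_w$. Let
$a\in S^\perp$. Its average under $K\cap P$ is again in $S^\perp$, so
$a^\natural\in\Omega(S^\perp)$ by \eqref{eq:inv}. By
Lemma~\ref{lem:cell}, $a^\natural$ restricts to zero on $C_w$, and
\eqref{eq:def} gives $s_w\wedge a=0$. Thus $s_w\in(S^\perp)^\perp=S$, and
we conclude by \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:S}]
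Lemma~\ref{lem:upper} gives the inclusion $\subset$.
Lemmas~\ref{lem:class} and~\ref{lem:lower} give the inclusion $\supset$.
\end{proof}

\section{Identification of the graded product}

\subsection{Weights and Levi-movability}\label{sec:levi}

The following criterion is due to Belkale-Kumar \cite[Theorem~15]{BK} and
Ressayre-Richmond \cite[Proposition~2.4]{RR}. We include a proof. It is a
linear algebra version of the degeneration from $P$ to $L$ used in
\cite{BK}, with the forms $\omega_w$ in place of Kleiman's theorem.

\begin{prop}\label{prop:levi}
If $c_{uv}^w\neq0$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\gamma_u+\gamma_v=\gamma_w$;
\item[(ii)] for some $l_1,l_2\in L$, the natural map
$T^w\to V/l_1T_u\oplus V/l_2T_v$ is bijective;
\item[(iii)] the equalities \eqref{eq:BK} hold.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (iii) says that the $Z$-modules $V/T_w$ and
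$V/T_u\oplus V/T_v$ are isomorphic. This implies (i) by
\eqref{eq:gamma}. It follows from (ii), because $Z$ is central in $L$
and $T^w\simeq V/T_w$.

Assume (i). Lemma~\ref{lem:lower}, applied to the spans of $P\theta_u$
and of $P\theta_v$, shows that $\omega_u\wedge\omega_v\in\Omega(S)$,
where $S$ is spanned by the $p_1\theta_u\wedge p_2\theta_v$ with
$p_1,p_2\in P$. The integral of this form over $X^w$ is $c_{uv}^w\neq0$.
By Lemma~\ref{lem:cell}, some $p_1\theta_u\wedge p_2\theta_v$ has a
nonzero restriction to $T^w$. Hence so does its factor
$\varphi=p_1\nu_u\wedge p_2\nu_v$. Since $\varphi$ has type
$(\dim T^w,0)$, this means that $\nu_w$ occurs in $\varphi$.

Write $p_j=x_jl_j$ with $x_j\in U$ and $l_j\in L$. The action of $L$
preserves weights. By \eqref{eq:U}, an element of $U$ adds to $dz_\alpha$
a combination of generators $dz_{\alpha'}$ of strictly smaller weight.
Hence $\varphi-l_1\nu_u\wedge l_2\nu_v$ involves only monomials of weight
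$\prec(\chi_u+\chi_v,0)$. By (i), $\nu_w$ is not one of them, so it occurs
in $l_1\nu_u\wedge l_2\nu_v$. Its coefficient there is the determinant, in
suitable bases, of the map in (ii).
\end{proof}

\begin{remark}
Let $w_0$ and $w_0^P$ be the longest elements of the Weyl groups of $G$
and $L$, and let $w^\vee=w_0ww_0^P$. Then $T^w=w_0^PT_{w^\vee}$, so (ii)
says that $(u,v,w^\vee)$ is Levi-movable. Condition (i) is the numerical
condition of \cite{BK}. Theorem~\ref{th:main} is thus obtained for each
of the three usual definitions of $\bk$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}

Apply Theorem~\ref{th:S} to $S=F^{\lleq\gamma}\Lambda^m$, for each $m$.
Since $\theta_w$ is a monomial of weight $\gamma_w$,
Lemma~\ref{lem:mono} gives
\[
F^{\lleq\gamma}\Ho^*(M,\CC)=\bigoplus_{\gamma_w\lleq\gamma}\CC\,\sigma_w ,
\]
which is the first assertion. Consequently the $\bar\sigma_w$ with
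$\gamma_w=\gamma$ form a basis of $\Gr^\gamma\Ho^*(M,\CC)$, and
$\sigma_w\mapsto\bar\sigma_w$ is a linear isomorphism.

By definition, $\bar\sigma_u\cdot\bar\sigma_v$ is the image of
$\sigma_u\cdot\sigma_v$ in $\Gr^{\gamma_u+\gamma_v}\Ho^*(M,\CC)$. Hence
\[
\bar\sigma_u\cdot\bar\sigma_v
=\sum_{w:\ \gamma_w=\gamma_u+\gamma_v}c_{uv}^w\,\bar\sigma_w .
\]
By Proposition~\ref{prop:levi}, the right-hand side is the image of
$\sigma_u\bk\sigma_v$. \qed

\begin{thebibliography}{BBLM}

\bibitem[ABS]{ABS} H.~Azad, M.~Barry and G.~Seitz,
\emph{On the structure of parabolic subgroups},
Comm. Algebra \textbf{18} (1990), 551--562.

\bibitem[BK]{BK} P.~Belkale and S.~Kumar,
\emph{Eigenvalue problem and a new product in cohomology of flag
varieties}, Invent. Math. \textbf{166} (2006), 185--228.

\bibitem[BBLM]{BBLM} P.~Breiding, P.~B\"urgisser, A.~Lerario and
L.~Mathis, \emph{Probabilistic intersection theory in Riemannian
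homogeneous spaces}, arXiv:2502.08256.

\bibitem[CE]{CE} C.~Chevalley and S.~Eilenberg,
\emph{Cohomology theory of Lie groups and Lie algebras},
Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem[EG]{EG} S.~Evens and W.~Graham,
\emph{The Belkale-Kumar cup product and relative Lie algebra cohomology},
Int. Math. Res. Not. (2013), 1901--1933.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Ho]{Ho} R.~Howard,
\emph{The kinematic formula in Riemannian homogeneous spaces},
Mem. Amer. Math. Soc. \textbf{106} (1993), no.~509.

\bibitem[Ko1]{Ko1} B.~Kostant,
\emph{Lie algebra cohomology and the generalized Borel-Weil theorem},
Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[Ko2]{Ko2} B.~Kostant,
\emph{Lie algebra cohomology and generalized Schubert cells},
Ann. of Math. \textbf{77} (1963), 72--144.

\bibitem[PS]{PS} O.~Pechenik and D.~Searles,
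\emph{Deformed cohomology of flag varieties}, arXiv:1410.8070.

\bibitem[Re]{Re} N.~Ressayre,
\emph{Distributions on homogeneous spaces and applications},
arXiv:1709.09406.

\bibitem[RR]{RR} N.~Ressayre and E.~Richmond,
\emph{Branching Schubert calculus and the Belkale-Kumar product on
cohomology}, Proc. Amer. Math. Soc. \textbf{139} (2011), 835--848.

\bibitem[ST]{ST} H.~Spink and V.~Tewari,
\emph{A nonnegative formula for Schubert structure constants},
arXiv:2612.18835.

\end{thebibliography}
\end{document}
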